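\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\Gr}{Gr}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\C}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\cO}{\mathcal O}
\newcommand{\cI}{\mathcal I}
\newcommand{\bH}{\mathbf H}
\newcommand{\bir}{\dashrightarrow}
\newcommand{\rddown}[1]{\left\lfloor{#1}\right\rfloor}

\numberwithin{equation}{subsection}
\newtheorem{lem}[subsection]{Lemma}
\newtheorem{prop}[subsection]{Proposition}
\newtheorem{thm}[subsection]{Theorem}
\newtheorem{prob}[subsection]{Problem}

\title{Geography of Stable Varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that the dimension of every cohomology group of the structure sheaf of a stable variety is at most a constant times its volume. The constant depends only on the dimension of the variety, and there is no assumption on the Cartier index or the depth. We prove the same bound for stable pairs, for unions of their log canonical centres and for their dual complexes.
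\end{abstract}

\maketitle
\tableofcontents

\section{\bf Introduction}

The geography problem asks how the volume of a variety constrains its other invariants. This paper treats it for stable varieties, that is, projective semi log canonical varieties with ample canonical divisor. We address the following question.

\begin{prob}\label{prob-main}
Let $n$ be a natural number and $I\subset[0,1]$ a DCC set. Is there a constant $C$, depending only on $n$ and $I$, with the following property? Whenever $(X,\Delta)$ is a projective pair such that
\begin{itemize}
\item $(X,\Delta)$ is slc of dimension $n$,
\item $\Delta$ is a $\Q$-divisor with coefficients in $I$, and
\item $K_X+\Delta$ is ample,
\end{itemize}
we have
$$\sum_i h^i(X,\cO_X)\le C\,(K_X+\Delta)^n.$$
\end{prob}

Our main theorem answers it.

\begin{thm}\label{thm-main}
Problem \ref{prob-main} has a positive answer in every dimension. In particular $|\chi(\cO_X)|\le C_nK_X^n$ for every stable variety $X$ of dimension $n$, where $C_n$ depends only on $n$.
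\end{thm}

We have not seen the problem stated in this generality, but several cases of it have been studied. For smooth varieties of general type, Chen and Hacon \cite{CH} bounded $\chi(\cO_X)$ linearly by the volume in dimension $3$. Chen and Jiang proved linear bounds for $p_g$ \cite{CJ1} and for all $h^i(\cO_X)$ \cite{CJ2} in every dimension. This covers canonical models. For Gorenstein stable surfaces, Liu and Rollenske \cite{LR} proved a Noether inequality, and also the inequality $\chi(\cO_X)\ge -K_X^2$, which takes the place of the Bogomolov--Miyaoka--Yau inequality. Liu \cite{Liu} proved a Noether inequality for stable surfaces of any index. In general, the boundedness theorem of Hacon, M\textsuperscript{c}Kernan and Xu \cite{HMX2} leaves finitely many values of $h^i(\cO_X)$ for each volume, but gives no rate of growth.

The new difficulty for stable varieties is that $H^i(X,\cO_X)$ is not the cohomology of a resolution. It receives contributions from the gluing, from lc centres of every dimension, and from the local cohomology at points where $X$ is not Cohen--Macaulay. Our induction therefore runs through a stronger statement.

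\begin{thm}\label{thm-strata}
For $n$ and $I$ as in Problem \ref{prob-main} there is a constant $C$ such that
$$\sum_i h^i(W,\cO_W)\le C\,(K_X+\Delta)^n$$
for every pair $(X,\Delta)$ as in that problem and every reduced union $W$ of irreducible components of $X$ and lc centres of $(X,\Delta)$.
\end{thm}

The proof replaces an lc pair by a birational one of comparable volume, whose underlying variety is of klt type and whose lc centres all lie on the reduced boundary. The cohomology we need survives this replacement, and adjunction then lowers the dimension. The same argument controls dual complexes.

\begin{thm}\label{thm-dual}
For $n$ and $I$ as in Problem \ref{prob-main} there is a constant $C$ such that, for every pair $(X,\Delta)$ as in that problem with $X$ normal, the sum of the Betti numbers of the dual complex of $(X,\Delta)$ is at most $C\,(K_X+\Delta)^n$.
\end{thm}

Linear growth is the best possible, as products of curves show. Our constants are not explicit, and we do not determine the optimal one even for surfaces. We do show that the Gorenstein inequality $\chi(\cO_X)\ge-K_X^2$ fails in higher index.

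\begin{prop}\label{prop-example}
For every $N\ge 2$ there is a connected stable surface $X$ with $K_X^2=N/3$ and $\chi(\cO_X)=2-N$. Hence an inequality $\chi(\cO_X)\ge -cK_X^2$ for all stable surfaces requires $c\ge3$.
\end{prop}

\section{\bf Preliminaries}

We work over $\C$, and all boundaries are $\Q$-divisors. We follow \cite{KM,Kol} for singularities of pairs. Closed subsets carry the reduced structure. For a coherent sheaf $\mathcal F$ on a projective scheme we put $h(\mathcal F)=\sum_i h^i(\mathcal F)$.

\subsection{Standard Coefficients}\label{ss-standard}
Let $\Phi=\{1-\frac1k\mid k\in\N\}\cup\{1\}$. This is a DCC set. Let $(X,\Delta)$ be lc, let $D\le\rddown{\Delta}$ be a reduced divisor, and let $\nu\colon D^\nu\to X$ be its normalisation. Adjunction gives an lc pair $(D^\nu,\Delta_{D^\nu})$ with
$$K_{D^\nu}+\Delta_{D^\nu}=\nu^*(K_X+\Delta).$$
If the coefficients of $\Delta$ are in $\Phi$, then so are those of $\Delta_{D^\nu}$; see \cite[Chapters 3 and 4]{Kol}.

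\subsection{Stable Pairs}\label{ss-stable}
A \emph{stable pair} is a projective slc pair $(X,\Delta)$ of pure dimension $n$ with $K_X+\Delta$ ample. Its \emph{volume} is $(K_X+\Delta)^n$. We allow $X$ to be disconnected. If $n=0$, the volume is the number of points.

Let $\pi\colon\bar X\to X$ be the normalisation and $\bar D\subset \bar X$ the conductor. Write $K_{\bar X}+\bar\Delta=\pi^*(K_X+\Delta)$. Then $(\bar X,\bar\Delta)$ is an lc stable pair of the same volume, and $\bar D\le\rddown{\bar\Delta}$. There is an involution $\tau$ of the pair $(\bar D^\nu,\bar\Delta_{\bar D^\nu})$, and $X$ is the quotient of $\bar X$ by the equivalence relation generated by $\nu(y)\sim\nu(\tau y)$. Conversely, an lc stable pair with such an involution, non-trivial on each component, glues to a stable pair \cite[Proposition 5.3, Theorem 5.13]{Kol}.

\subsection{Strata}\label{ss-strata}
The \emph{lc centres} of a projective slc pair $(X,\Delta)$ are the images of the lc centres of $(\bar X,\bar\Delta)$. A \emph{stratum} is an irreducible component of $X$ or an lc centre. For a stratum $Z$, let $\partial Z$ be the union of the strata strictly contained in $Z$, and put $Z^\circ=Z\setminus\partial Z$.

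\begin{thm}[{\cite{Fuj1,Fuj2,FL,KK}}]\label{thm-basic}
A projective slc pair has finitely many strata. The intersection of two strata is a union of strata, each $Z^\circ$ is normal, and every union of strata is Du Bois.
\end{thm}

Thus $X$ is the disjoint union of the $Z^\circ$. For $x\in Z^\circ$ we put $d(x)=\dim Z$; this is the dimension of the smallest stratum through $x$. Let $W_k$ be the union of the strata of dimension at most $k$, so $W_{-1}=\emptyset$ and $W_n=X$. The connected components of $W_k\setminus W_{k-1}=\{d=k\}$ are the $Z^\circ$ with $\dim Z=k$.

\subsection{Hodge Theory}\label{ss-hodge}
For a reduced separated scheme $U$ of finite type, set
$$\bH^i(U)=\Gr^0_FH^i_c(U,\C),\qquad b(U)=\sum_i\dim\bH^i(U),$$
where $F$ is Deligne's Hodge filtration \cite{Del}. If $A$ is projective and $A'\subset A$ is closed, we write
$$\bH^i(A,A')=\Gr^0_FH^i(A,A';\C)=\bH^i(A\setminus A').$$
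This is contravariant in the pair $(A,A')$. We use three standard facts.
\begin{enumerate}
\item If $U$ is a finite disjoint union of locally closed subsets $U_j$, then $b(U)\le\sum_j b(U_j)$. The number $e(U)=\sum_i(-1)^i\dim\bH^i(U)$ satisfies $e(U)=\sum_je(U_j)$.
\item If $U'\to U$ is a finite surjective morphism of normal irreducible varieties, then $\bH^i(U)\to\bH^i(U')$ is injective.
\item If $A$ and $A'$ are Du Bois, then $\bH^i(A,A')\cong H^i(A,\cI_{A'})$, functorially in $(A,A')$.
\end{enumerate}
Fact (1) follows from the long exact sequence of $H^*_c$ and the exactness of $\Gr^0_F$. For (2), pass to a Galois closure, so that $U=U'/G$ and $H^i_c(U,\C)=H^i_c(U',\C)^G$. For (3), see \cite[Chapter 6]{Kol}.

For a projective slc pair we define
$$\beta(X,\Delta)=\sum_Z b(Z^\circ),$$
where $Z$ runs over all strata. By Theorem \ref{thm-basic} and facts (1) and (3), every union of strata $W$ satisfies
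\begin{equation}\label{eq-union}
h(\cO_W)=b(W)\le\sum_{Z\subset W}b(Z^\circ)\le\beta(X,\Delta).
\end{equation}

\subsection{Dual Complexes}\label{ss-dual}
Let $(X,\Delta)$ be a projective lc pair and $f\colon Y\to X$ a log resolution. Write $K_Y+B=f^*(K_X+\Delta)$, and let $E=B^{=1}$ be the sum of the components with coefficient $1$. The \emph{dual complex} of $(X,\Delta)$ is the dual complex $\mathcal D(E)$ of $E$. Its homotopy type does not depend on $Y$ \cite{dFKX}. The group $H^i(\mathcal D(E),\C)$ is the weight zero part of $H^i(E,\C)$, which has Hodge type $(0,0)$. Therefore
\begin{equation}\label{eq-dual}
\sum_i b_i(\mathcal D(E))\le h(\cO_E).
\end{equation}

\subsection{Theorems on Pairs of General Type}
All our constants come from the following result.

\begin{thm}[{\cite[Theorem 1.3, Lemma 7.3]{HMX}; see also \cite[Theorem 8.1]{BZ}}]\label{thm-HMX}
Let $n\in\N$ and let $I\subset[0,1]$ be a DCC set. There are $m\in\N$ and a rational $\delta\in(0,1)$ with the following property. Let $(Y,\Gamma)$ be a projective log smooth pair of dimension $n$, with coefficients in $I$ and with $K_Y+\Gamma$ big. Then
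\begin{enumerate}
\item $|\rddown{m(K_Y+\Gamma)}|$ defines a birational map, and
\item $K_Y+(1-\delta)\Gamma$ is big.
\end{enumerate}
\end{thm}

\section{\bf Adjunction and Strata}

Here we compare $\beta$ with its value on the boundary and on the normalisation. A \emph{dlt model} of an lc pair $(X,\Delta)$ is a projective birational morphism $p\colon V\to X$ such that $K_V+B_V=p^*(K_X+\Delta)$ defines a $\Q$-factorial dlt pair $(V,B_V)$. Such models exist, and the strata of $(X,\Delta)$ are exactly the images of the strata of $(V,B_V)$. We need the following results of Koll\'ar and Koll\'ar--Kov\'acs.

\begin{thm}[{\cite[4.16, 4.19, 4.42, 6.31]{Kol}}]\label{thm-kollar}
Let $p\colon V\to X$ be a dlt model of $(X,\Delta)$ and let $S$ be a stratum of $(V,B_V)$. Write $K_S+B_S=(K_V+B_V)|_S$, and let
$$S\xrightarrow{\ q\ }S^\flat\xrightarrow{\ \rho\ }X$$
be the Stein factorisation of $p|_S$.
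\begin{enumerate}
\item $(S,B_S)$ is dlt, and its strata are the strata of $(V,B_V)$ contained in $S$. In particular $\partial S=\rddown{B_S}$.
\item If $Z$ is a stratum of $(X,\Delta)$, then every irreducible component of $\rho^{-1}(Z)$ is the image under $q$ of a stratum of $(S,B_S)$.
\item Every union of images under $q$ of strata of $(S,B_S)$ is Du Bois.
\end{enumerate}
\end{thm}

\begin{lem}\label{lem-finite}
Let $(X_1,\Delta_1)$ and $(X_2,\Delta_2)$ be projective slc pairs. Let $\pi\colon X_1\to X_2$ be a finite morphism such that $d(\pi(x))=d(x)$ for all $x\in X_1$. Then
$$\sum_{Z\subset\pi(X_1)}b(Z^\circ)\le\beta(X_1,\Delta_1),$$
where $Z$ runs over the strata of $(X_2,\Delta_2)$ contained in $\pi(X_1)$.
\end{lem}
\begin{proof}
Let $Z\subset\pi(X_1)$ be a stratum of dimension $k$. The set $\pi^{-1}(Z^\circ)$ is non-empty, and it is open and closed in $\{d=k\}\subset X_1$. So it is a disjoint union of sets $Z_1^\circ$ with $\dim Z_1=k$. Choose one of them. The map $Z_1^\circ\to Z^\circ$ is finite, hence surjective, and $b(Z^\circ)\le b(Z_1^\circ)$ by \ref{ss-hodge}(2). Different strata $Z$ give different strata $Z_1$, so we may sum these inequalities.
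\end{proof}

\begin{lem}\label{lem-boundary}
Let $(X,\Delta)$ be a projective lc pair, let $D\le\rddown\Delta$ be reduced, and let $\nu\colon D^\nu\to X$ be its normalisation. Then $d(\nu(y))=d(y)$ for all $y\in D^\nu$. Every union of strata $W\subset D$ satisfies
$$h(\cO_W)\le\beta(D^\nu,\Delta_{D^\nu}).$$
\end{lem}
\begin{proof}
Apply Theorem \ref{thm-kollar} to the birational transform $S$ of a component of $D$. Then $S^\flat$ is the corresponding component of $D^\nu$. The morphism $q$ is crepant and birational, so the strata of $(S^\flat,\Delta_{D^\nu})$ are the images of those of $(S,B_S)$.

It follows that $\nu$ maps each stratum onto a stratum of the same dimension, which gives $d(\nu(y))\le d(y)$. By Theorem \ref{thm-kollar}(2), the preimage of a stratum is a union of strata, which gives $d(y)\le d(\nu(y))$. The last claim follows from Lemma \ref{lem-finite} and \eqref{eq-union}.
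\end{proof}

\begin{lem}\label{lem-normalisation}
Let $(X,\Delta)$ be a stable pair with normalisation $(\bar X,\bar\Delta)$. Then $\beta(X,\Delta)\le\beta(\bar X,\bar\Delta)$.
\end{lem}
\begin{proof}
We use the notation of \ref{ss-stable}. As $\tau$ is an automorphism of the pair $(\bar D^\nu,\bar\Delta_{\bar D^\nu})$, it preserves $d$. Lemma \ref{lem-boundary} gives $d(\nu(y))=d(\nu(\tau y))$, so $d$ is constant on the fibres of $\pi$. The strata of $(X,\Delta)$ are the images of those of $(\bar X,\bar\Delta)$. Hence $d(x)$ is the minimum of $d$ on $\pi^{-1}(x)$, and so $d\circ\pi=d$. Now apply Lemma \ref{lem-finite}.
\end{proof}

\section{\bf Cohomology of Dlt Pairs}

The goal of this section is to bound $\beta$ by the cohomology of a few ideal sheaves on a dlt model. Recall the closed sets $W_k$ from \ref{ss-strata}.

\begin{prop}\label{prop-lower}
Let $(X,\Delta)$ be an irreducible projective lc pair of dimension $n$, and let $p\colon V\to X$ be a dlt model. For $-1\le k\le n-1$, let $T_k$ be the sum of the components of $\rddown{B_V}$ that map into $W_k$. Assume that every lc centre of $(V,B_V)$ that maps into $W_k$ is contained in $T_k$. Then
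$$\beta(X,\Delta)\le2\sum_{k=-1}^{n-1}h(\cO_V(-T_k)).$$
\end{prop}

We first need a form of the splitting theorem of Koll\'ar and Kov\'acs \cite{KK}. We recall its proof.

\begin{lem}\label{lem-splitting}
Let $Z$ be a stratum of $(X,\Delta)$, and let $S$ be minimal among the strata of $(V,B_V)$ with $p(S)=Z$. Then $p(\partial S)\subset\partial Z$, and the pullback $\bH^i(Z,\partial Z)\to\bH^i(S,\partial S)$ is injective for all $i$.
\end{lem}
\begin{proof}
The inclusion holds by minimality. Use the notation of Theorem \ref{thm-kollar} and put $Q=q(\partial S)$. Part (2) of that theorem gives $Q=\rho^{-1}(\partial Z)$. Thus $S^\flat\setminus Q\to Z^\circ$ is finite and surjective, and $\bH^i(Z,\partial Z)\to\bH^i(S^\flat,Q)$ is injective by \ref{ss-hodge}(2). By part (3) of the theorem and \ref{ss-hodge}(3), it remains to show that
$$H^i(S^\flat,\cI_Q)\longrightarrow H^i(S,\cO_S(-\partial S))$$
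is injective. Since $q_*\cO_S(-\partial S)=\cI_Q$, this is an edge map of the Leray spectral sequence of $q$. We show that this spectral sequence degenerates at $E_2$.

Take a log resolution $r\colon\tilde S\to S$, write $K_{\tilde S}+\tilde B=r^*(K_S+B_S)$, and put $L=-\lfloor\tilde B\rfloor$. Then
$$L-(K_{\tilde S}+\{\tilde B\})=-(K_{\tilde S}+\tilde B)$$
is $\Q$-linearly equivalent to the pullback of a $\Q$-Cartier divisor on $S^\flat$. The sheaf $r_*\cO_{\tilde S}(L)$ is the multiplier ideal of the dlt pair $(S,B_S)$, which is $\cO_S(-\partial S)$. By Kawamata--Viehweg vanishing, $Rr_*\cO_{\tilde S}(L)=\cO_S(-\partial S)$.

So it is enough to treat the Leray spectral sequence of $qr$ and $\cO_{\tilde S}(L)$. We may add to $L$ the pullback of a sufficiently ample divisor on $S^\flat$. Then $L\sim_\Q K_{\tilde S}+\Omega$ for some snc boundary $\Omega$ with $\rddown\Omega=0$. By the cyclic covering construction, $\cO_{\tilde S}(L)$ is a direct summand of the derived pushforward of $\omega_{S'}$, for a smooth projective variety $S'$ generically finite over $\tilde S$. By Koll\'ar's theorem \cite[Theorem 3.1]{Kol86}, the derived pushforward of $\omega_{S'}$ to $S^\flat$ is the direct sum of its shifted cohomology sheaves. Its Leray spectral sequence therefore degenerates, and so does that of any direct summand.
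\end{proof}

\begin{proof}[Proof of Proposition \ref{prop-lower}]
Put $T_n=V$, with ideal sheaf zero, and fix $0\le k\le n$. For each stratum $Z$ of dimension $k$, choose $S_Z$ as in Lemma \ref{lem-splitting}. By assumption $S_Z\subset T_k$ and $\partial S_Z\subset T_{k-1}$. We get morphisms of pairs
$$\bigsqcup_Z\,(S_Z,\partial S_Z)\longrightarrow(T_k,T_{k-1})\longrightarrow(W_k,W_{k-1}).$$
We have $\bH^i(W_k,W_{k-1})=\bigoplus_Z\bH^i(Z,\partial Z)$, and pullback along the composite is the direct sum of the injections of Lemma \ref{lem-splitting}. Hence $\bH^i(W_k,W_{k-1})$ embeds in $\bH^i(T_k,T_{k-1})$.

The sets $T_k$ and $T_{k-1}$ are unions of strata, so they are Du Bois. Thus $\bH^i(T_k,T_{k-1})=H^i(V,\cI_{T_{k-1}}/\cI_{T_k})$, and
$$\sum_{\dim Z=k}b(Z^\circ)\le h(\cI_{T_{k-1}})+h(\cI_{T_k}).$$
Summing over $k$ proves the proposition.
\end{proof}

The next lemma allows us to compute these groups on other dlt pairs.

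\begin{lem}\label{lem-thrifty}
Let $(Y_1,\Theta_1)$ and $(Y_2,\Theta_2)$ be projective $\Q$-factorial dlt pairs. Assume that they are isomorphic, as pairs, on dense open subsets $U_j\subset Y_j$, and that $U_j$ meets every lc centre of $(Y_j,\Theta_j)$ for $j=1,2$. Let $T_1\le\rddown{\Theta_1}$ be a reduced divisor, possibly zero, and let $T_2$ be its birational transform. Then
$$H^i(Y_1,\cO_{Y_1}(-T_1))\cong H^i(Y_2,\cO_{Y_2}(-T_2))\quad\text{for all }i.$$
\end{lem}
\begin{proof}
Identify $U_1$ and $U_2$ with $U$. After shrinking $U$, we may assume that the pair is log smooth on $U$ and that $U$ still meets all lc centres. By \cite{Sza}, there is a common resolution $r_j\colon\tilde Y\to Y_j$, which is an isomorphism over $U$, such that $\tilde Y\setminus U$ and the closure of the boundary of $U$ together form an snc divisor. Let $\tilde T$ be the closure of $T_1\cap U$ in $\tilde Y$.

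Every stratum of $\tilde T$ meets $U$, and so does every stratum of the snc locus of $(Y_j,T_j)$. Thus $r_j$ is a thrifty resolution of $(Y_j,T_j)$. For a reduced divisor in the integral part of a dlt boundary, a thrifty resolution satisfies
$$Rr_{j*}\cO_{\tilde Y}(-\tilde T)=\cO_{Y_j}(-T_j)$$
by \cite[2.86, 2.87]{Kol}. Both groups therefore equal $H^i(\tilde Y,\cO_{\tilde Y}(-\tilde T))$.
\end{proof}

\section{\bf Consequences of Effective Birationality}

Throughout this section we fix $n\ge1$ and a DCC set $I\subset[0,1]$ containing $1$.

\subsection{The Case of a Resolution}
For $\Gamma=0$ the next bound is due to Chen and Jiang \cite{CJ2}. A standard Koszul argument proves it for pairs.

\begin{lem}\label{lem-smooth}
There is a constant $C_0=C_0(n,I)$ such that $h(\cO_Y)\le C_0\vol(K_Y+\Gamma)$ for every irreducible projective log smooth pair $(Y,\Gamma)$ of dimension $n$ with coefficients in $I$ and $K_Y+\Gamma$ big.
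\end{lem}
\begin{proof}
Put $v=\vol(K_Y+\Gamma)$ and $L_l=\rddown{l(K_Y+\Gamma)}$. Suppose that $|L_l|$ is birational. Its image is a non-degenerate $n$-fold of degree at most $l^nv$. Hence $l^nv\ge1$ and
$$h^0(L_l)\le l^nv+n\le(n+1)l^nv.$$
Let $m$ be as in Theorem \ref{thm-HMX}. If $h^0(L_l)\ne0$, then $|L_{l+m}|$ is birational and $h^0(L_l)\le h^0(L_{l+m})$. So $h^0(L_l)\le(n+1)(l+m)^nv$ for every $l\ge1$.

Let $\tilde Y\to Y$ resolve the base locus of $|L_m|$, and let $M$ be the moving part, which is free and big. Then $n+1$ general sections of $M$ have no common zero. Their Koszul complex gives an exact sequence
$$0\to\omega_{\tilde Y}\to\omega_{\tilde Y}(M)^{\oplus\binom{n+1}{1}}\to\omega_{\tilde Y}(2M)^{\oplus\binom{n+1}{2}}\to\dots\to\omega_{\tilde Y}((n+1)M)\to0.$$
By Kawamata--Viehweg vanishing this is an acyclic resolution of $\omega_{\tilde Y}$. Pushing sections forward to $Y$, we get
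$$h^{n-j}(\cO_Y)=h^j(\omega_{\tilde Y})\le\binom{n+1}{j+1}h^0\bigl(\omega_{\tilde Y}((j+1)M)\bigr)\le\binom{n+1}{j+1}h^0(L_{1+(j+1)m}).$$
The bound of the first paragraph finishes the proof.
\end{proof}

\subsection{A Divisor through All Lc Centres}
The next lemma gives a divisor whose reduced support has bounded size compared with $K_X+\Delta$.

\begin{lem}\label{lem-divisor}
There is a rational number $\epsilon=\epsilon(n,I)>0$ with the following property. Let $(X,\Delta)$ be an irreducible lc stable pair of dimension $n$ with coefficients in $I$. Then there is an effective $\Q$-divisor $A\sim_\Q K_X+\Delta$ such that
\begin{itemize}
\item $\Supp A$ contains $\Supp\Delta$ and every lc centre of $(X,\Delta)$, and
\item every non-zero coefficient of $A$ is at least $\epsilon$.
\end{itemize}
In particular $(K_X+\Delta)^{n-1}\cdot\rddown\Delta\le\epsilon^{-1}(K_X+\Delta)^n$.
\end{lem}
\begin{proof}
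Let $f\colon Y\to X$ be a log resolution and write $K_Y+B=f^*(K_X+\Delta)$. Let $\Gamma$ be the sum of $f_*^{-1}\Delta$ and the reduced exceptional divisor. Then $\Gamma-B$ is effective and exceptional, so $K_Y+\Gamma$ is big.

By Theorem \ref{thm-HMX}(2), $K_Y+(1-\delta)\Gamma$ is big. Apply Theorem \ref{thm-HMX}(1) to the DCC set $(1-\delta)I$. We get $m$, depending only on $n$ and $I$, and a divisor $G\in|\rddown{m(K_Y+(1-\delta)\Gamma)}|$. Put
$$A_Y=\frac1m\bigl(G+\{m(1-\delta)\Gamma\}\bigr)+\delta\Gamma\sim_\Q K_Y+\Gamma,\qquad A=f_*A_Y.$$
The support of $A_Y$ is $\Supp G\cup\Supp\Gamma$. If $\gamma$ is the least positive element of $I$, every non-zero coefficient of $A_Y$ is at least $\min\{1/m,\delta\gamma\}$. Choose a positive rational $\epsilon$ below this number.

By the negativity lemma, $f^*A=A_Y-(\Gamma-B)$. So $f^*A$ has coefficient at least $\delta$ along each component of $B^{=1}$. Every lc centre lies in the image of such a component, hence in $\Supp A$. The last claim follows from $A\ge\epsilon\rddown\Delta$ and the ampleness of $K_X+\Delta$.
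\end{proof}

\section{\bf Models of Klt Type}

This section contains the main construction.

\subsection{Setting}\label{ss-setting}
Let $(X,\Delta)$, $A$ and $\epsilon$ be as in Lemma \ref{lem-divisor}, and put $P=K_X+\Delta$. Choose a log resolution $f\colon Y\to X$ of $(X,A)$ such that $f^{-1}(W_k)$ is a divisor, or empty, for every $k\le n-1$. Let $\Sigma$ be the reduced snc divisor formed by $f^{-1}_*\Supp A$ and the exceptional divisors. Write
$$K_Y+B=f^*P,\qquad E=B^{=1},\qquad\Sigma=E+\sum_jG_j.$$
By a \emph{stratum of $E$} we mean an irreducible component of an intersection of one or more components of $E$. For $-1\le k\le n-1$, let $T_k$ be the sum of the components of $E$ that map into $W_k$. Thus $T_{-1}=0$ and $T_{n-1}=E$.

The set $f^{-1}(W_k)$ is a union of components of $\Sigma$. Since $\Sigma$ is snc, no $G_j$ contains a stratum of $E$. Therefore
\begin{equation}\label{eq-star}
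\text{every stratum of $E$ that maps into $W_k$ is contained in $T_k$.}
\end{equation}

For each $j$ choose $\theta_j\in\Phi$ with $0<\theta_j<1$, strictly larger than the coefficient of $G_j$ in $B$. Put
$$\Theta=E+\sum_j\theta_jG_j,\qquad N=\Theta-B,\qquad\Lambda=f^*A+N,\qquad U=Y\setminus\Supp N.$$
Then $N\ge0$ has support $\bigcup_jG_j$, so $U$ meets every stratum of $E$. As $\Supp A$ contains all lc centres, $f^*A$ contains $E$ in its support. Hence
\begin{equation}\label{eq-lambda}
K_Y+\Theta=f^*P+N\sim_\Q\Lambda\ge0,\qquad\Supp\Lambda=\Supp\Theta=\Sigma.
\end{equation}
In particular $K_Y+\Theta$ is big. Since $f_*\Theta\le\epsilon^{-1}A$, pushing sections forward to $X$ gives
\begin{equation}\label{eq-volume}
\vol(K_Y+\Theta)\le\vol(P+\epsilon^{-1}A)=(1+\epsilon^{-1})^nP^n.
\end{equation}

\begin{prop}\label{prop-model}
The pair $(Y,\Theta)$ has a log canonical model $(X',\Delta')$. It is an lc stable pair with coefficients in $\Phi$ and volume $\vol(K_Y+\Theta)$. Moreover:
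\begin{enumerate}
\item every lc centre of $(X',\Delta')$ is contained in $D=\rddown{\Delta'}$;
\item for each $-1\le k\le n-1$ there is a union $W'_k$ of lc centres of $(X',\Delta')$, with $W'_{-1}=\emptyset$, such that
$$H^i(Y,\cO_Y(-T_k))\cong H^i(X',\cI_{W'_k})\quad\text{for all }i.$$
\end{enumerate}
\end{prop}
\begin{proof}
Step 1: We construct the model. By \eqref{eq-lambda}, for small rational $t>0$ the pair $(Y,\Theta-t\Lambda)$ is klt, and
$$K_Y+\Theta-t\Lambda\sim_\Q(1-t)(K_Y+\Theta).$$
By \cite{BCHM}, an MMP with scaling for this klt pair ends with a minimal model $\phi\colon Y\bir Y'$. This is also a $(K_Y+\Theta)$-MMP. We mark pushforwards by $\phi$ with a prime. Then $(Y',\Theta')$ is $\Q$-factorial and dlt.

By the base point free theorem there is a birational contraction $g\colon Y'\to X'$ such that $K_{Y'}+\Theta'=g^*(K_{X'}+\Delta')$, where $\Delta'=g_*\Theta'$ and $K_{X'}+\Delta'$ is ample. This is the log canonical model, and $g$ is a dlt model of it.

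\medskip
Step 2: We show that the MMP preserves the cohomology of $\cO(-T_k)$. The stable base locus of $K_Y+\Theta=f^*P+N$ lies in $\Supp N$. Each step of the MMP contracts only curves in the stable base locus. So, by induction on the steps, $\phi$ is an open immersion on $U$.

Log discrepancies do not decrease along the MMP. Hence every lc place of $(Y',\Theta')$ is an lc place of $(Y,\Theta)$. Its centre on $Y$ is a stratum of $E$, which meets $U$. Thus the lc centres of $(Y',\Theta')$ are exactly the birational transforms of the strata of $E$, and they all meet $\phi(U)$. Lemma \ref{lem-thrifty} now gives
$$H^i(Y,\cO_Y(-T_k))\cong H^i(Y',\cO_{Y'}(-T'_k)).$$

\medskip
Step 3: We prove (1). Every lc centre of $(X',\Delta')$ lies in $g(E')$, so we must show that $g(E')\subset D$. Write $\Lambda'=\Lambda_E+\Lambda_G$, where $\Lambda_E$ is effective with support $E'$ and $\Lambda_G$ is supported on $\Supp N'$.

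Suppose that $g(E')\not\subset D$. Over $X'\setminus D$ the divisor $\Lambda_E$ is then non-zero, effective and $g$-exceptional. By the negativity lemma in the form \cite[Lemma 3.6.2]{BCHM}, some component of $E'$ is covered by $g$-contracted curves $\ell$ with $\Lambda_E\cdot\ell<0$.

Choose an effective $H\sim_\Q P$ containing no lc centre of $(X,\Delta)$, and put $\Psi=\phi_*f^*H+N'$. Then $\Psi\sim_\Q K_{Y'}+\Theta'$ is effective and contains no component of $E'$. So we can choose $\ell\not\subset\Supp\Psi$. Since $\Psi\cdot\ell=0$, the curve $\ell$ is disjoint from $\Supp\Psi$, and so $\Lambda_G\cdot\ell=0$. But $\Lambda'\cdot\ell=0$ as well. This gives $\Lambda_E\cdot\ell=0$, a contradiction.

\medskip
Step 4: We prove (2). Fix $k$. As $P$ is ample, there is an effective $A_k\sim_\Q P$ whose support contains $W_k$ but no lc centre that is not contained in $W_k$. Put
$$\Psi_k=\phi_*f^*A_k+N'\sim_\Q K_{Y'}+\Theta'.$$
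Its support contains $T'_k$.

The lc centres of the dlt pair $(Y',\Theta'-T'_k)$ are the transforms of the strata of $E-T_k$. Such a stratum is not contained in $T_k$, because $E$ is snc. By \eqref{eq-star}, its image in $X$ is an lc centre not contained in $W_k$. Hence $\Supp\Psi_k$ contains no lc centre of $(Y',\Theta'-T'_k)$.

It follows that for small rational $a>0$ the pair $(Y',\Theta'-T'_k+a\Psi_k)$ is lc, and all its lc centres lie in $E'\subset\Supp\Lambda'$. The support of its boundary contains $\Supp\Theta'=\Supp\Lambda'$. Therefore, for rational $0<s\ll a$, the divisor
$$\Xi=\Theta'-T'_k+a\Psi_k-s\Lambda'$$
is effective and $(Y',\Xi)$ is klt. Moreover,
$$-T'_k-(K_{Y'}+\Xi)\sim_\Q-(1+a-s)(K_{Y'}+\Theta')$$
is numerically trivial over $X'$. As $g$ is birational, it is nef and big over $X'$. Kawamata--Viehweg vanishing gives $R^ig_*\cO_{Y'}(-T'_k)=0$ for $i>0$.

Finally, $g_*\cO_{Y'}(-T'_k)$ is the ideal sheaf of $W'_k:=g(T'_k)$, which is a union of lc centres. Together with Step 2, this proves (2).
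\end{proof}

\section{\bf Stable Varieties with Large Cohomology}

Before proving the upper bounds, we give the examples that limit how far they can be improved.

\subsection{Products of Curves}
Let $X$ be the product of a curve of genus $g\ge2$ and $n-1$ curves of genus $2$. Then $K_X^n=n!\,2^n(g-1)$, and $h^i(\cO_X)\ge g$ for $1\le i\le n$. So linear growth occurs in every positive degree.

Some condition on the coefficients is also necessary. If $X$ is an abelian variety and $H$ is a smooth ample divisor, then the volume of $(X,tH)$ tends to $0$ with $t$, while $h(\cO_X)=2^n$.

\subsection{Surfaces with Negative Euler Characteristic}
We glue copies of one log surface of volume $1/6$.

\begin{proof}[Proof of Proposition \ref{prop-example}]
In $\PP(2,2,3,3)$, with coordinates $x_1,x_2,z_1,z_2$, consider
$$S=\{z_1z_2=x_1x_2(x_1+x_2)\},\qquad D=S\cap\{z_1x_2=z_2x_1\}.$$
The punctured affine cone over $S$ is smooth, and $\C^*$ acts on it freely in codimension one. Where $z_2\ne0$, the cone over $D$ has equation
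$$x_1\bigl(x_2^2(x_1+x_2)-z_2^2\bigr)=0$$
in the coordinates $x_1,x_2,z_2$, so it has normal crossings. The same holds where $z_1\ne0$, by symmetry. Where $z_1=z_2=0$, the functions $z_1,z_2$ are part of a system of local coordinates, and the cone over $D$ is smooth. Thus $(S,D)$ is lc.

By adjunction, $K_S+D$ corresponds to $\cO_S(6-10+5)=\cO_S(1)$. It is ample, of volume $6/36=1/6$.

The curve $D$ has three smooth rational components. Two of them are $D_i=\{x_i=z_i=0\}$ for $i=1,2$. The third, $D_3$, is given by $z_i=\lambda x_i$ with $\lambda^2=x_1+x_2$. The curves $D_1$ and $D_2$ are disjoint, and each meets $D_3$ in one point. In particular $\chi(\cO_D)=1=\chi(\cO_S)$.

Take $2N$ copies of $(S,D)$, indexed by $\Z/2N$. Using the identity maps, glue copy $2j$ to copy $2j+1$ along $D_3$, and glue copy $2j+1$ to copy $2j+2$ along $D_1$ and $D_2$. This involution preserves the different. By \ref{ss-stable} we obtain a connected stable surface $X$ with $K_X^2=N/3$.

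All copies of $D_1\cap D_3$ become one point of $X$, and all copies of $D_2\cap D_3$ become another. So $X$ is the disjoint union of $2N$ copies of $S\setminus D$, $2N$ copies of $\C$, $N$ copies of $\C^*$, and two points. On these four kinds of pieces, the invariant $e$ of \ref{ss-hodge}(1) takes the values $0$, $0$, $-1$ and $1$. As $X$ is Du Bois, $\chi(\cO_X)=e(X)=2-N$.
\end{proof}

\section{\bf Linear Bounds for Stable Pairs}

The three theorems of the introduction follow from the next result and its proof.

\begin{thm}\label{thm-beta}
Let $n\ge0$ and let $I\subset[0,1]$ be a DCC set. There is a constant $C(n,I)$ such that
$$\beta(X,\Delta)\le C(n,I)\,(K_X+\Delta)^n$$
for every stable pair $(X,\Delta)$ of dimension $n$ with coefficients in $I$.
\end{thm}
\begin{proof}
We use induction on $n$. For $n=0$ we take $C(0,I)=1$. Let $n\ge1$.

\medskip
Step 0: We reduce to the normal case. We may add $1$ to $I$. By Lemma \ref{lem-normalisation} we may replace $(X,\Delta)$ by its normalisation. Both sides of the inequality are additive over connected components, so we may assume that $X$ is irreducible. We now use the notation of \ref{ss-setting}.

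\medskip
Step 1: We bound $\beta(X,\Delta)$ on $Y$. Let $N^{\rm ex}$ be the $f$-exceptional part of $N$, and put $B^+=B+N^{\rm ex}$. This is the sum of $f_*^{-1}\Delta$ and the exceptional part of $\Theta$. So $(Y,B^+)$ is log smooth and dlt, with $\rddown{B^+}=E$, and
$$K_Y+B^+=f^*P+N^{\rm ex}.$$
Since $N^{\rm ex}$ is effective and exceptional, a $(K_Y+B^+)$-MMP over $X$ with scaling of an ample divisor terminates and contracts $N^{\rm ex}$ \cite[Theorem 3.4]{Bir}. It ends with a dlt model $(V,B_V)$ of $(X,\Delta)$.

This MMP is an open immersion on $U$. As in Step 2 of the proof of Proposition \ref{prop-model}, the lc centres of $(V,B_V)$ are the transforms of the strata of $E$, and they meet $U$. By \eqref{eq-star}, the hypothesis of Proposition \ref{prop-lower} holds on $V$. That proposition and Lemma \ref{lem-thrifty} give
\begin{equation}\label{eq-step1}
\beta(X,\Delta)\le2\sum_{k=-1}^{n-1}h(\cO_Y(-T_k)).
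\end{equation}

\medskip
Step 2: We pass to the boundary of the new model. Let $(X',\Delta')$, $D$ and $W'_k$ be as in Proposition \ref{prop-model}. The case $k=-1$ of part (2) gives $h(\cO_{X'})=h(\cO_Y)$. By part (1), each $W'_k$ is a union of strata contained in $D$. Part (2) and Lemma \ref{lem-boundary} then give
$$h(\cO_Y(-T_k))=h(\cI_{W'_k})\le h(\cO_{X'})+h(\cO_{W'_k})\le h(\cO_Y)+\beta(D^\nu,\Delta'_{D^\nu}).$$
The last term is $0$ if $D=0$.

\medskip
Step 3: We apply the induction hypothesis. Put $v'=(K_{X'}+\Delta')^n=\vol(K_Y+\Theta)$. Lemma \ref{lem-smooth}, applied to $(Y,\Theta)$, gives $h(\cO_Y)\le C_0(n,\Phi)\,v'$.

By \ref{ss-standard}, $(D^\nu,\Delta'_{D^\nu})$ is a stable pair of dimension $n-1$ with coefficients in $\Phi$. Its volume is $(K_{X'}+\Delta')^{n-1}\cdot D$. By Lemma \ref{lem-divisor}, applied to $(X',\Delta')$, this is at most $v'/\epsilon(n,\Phi)$. So, by induction,
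$$\beta(D^\nu,\Delta'_{D^\nu})\le\frac{C(n-1,\Phi)}{\epsilon(n,\Phi)}\,v'.$$
Combining these bounds with Step 2 and \eqref{eq-volume}, we obtain
\begin{equation}\label{eq-step3}
h(\cO_Y(-T_k))\le C_1(K_X+\Delta)^n\qquad(-1\le k\le n-1),
\end{equation}
where
$$C_1=\left(C_0(n,\Phi)+\frac{C(n-1,\Phi)}{\epsilon(n,\Phi)}\right)\left(1+\frac1{\epsilon(n,I)}\right)^n.$$
By \eqref{eq-step1}, the theorem holds with $C(n,I)=2(n+1)C_1$.
\end{proof}

\begin{proof}[Proof of Theorems \ref{thm-main} and \ref{thm-strata}]
Theorem \ref{thm-strata} follows from Theorem \ref{thm-beta} and \eqref{eq-union}. Theorem \ref{thm-main} is its case $W=X$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-dual}]
We may assume that $X$ is irreducible, and we compute the dual complex on the resolution $Y$ of \ref{ss-setting}. By \eqref{eq-dual}, and by \eqref{eq-step3} for $k=-1$ and $k=n-1$,
\[
\sum_ib_i(\mathcal D(E))\le h(\cO_E)\le h(\cO_Y)+h(\cO_Y(-E))\le2C_1(K_X+\Delta)^n.\qedhere
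\]
\end{proof}

\begin{thebibliography}{99}

\bibitem{Bir} C.~Birkar; \emph{Existence of log canonical flips and a special LMMP}, Publ. Math. IH\'ES \textbf{115} (2012), 325--368.

\bibitem{BCHM} C.~Birkar, P.~Cascini, C.~D.~Hacon and J.~M\textsuperscript{c}Kernan; \emph{Existence of minimal models for varieties of log general type}, J. Amer. Math. Soc. \textbf{23} (2010), 405--468.

\bibitem{BZ} C.~Birkar and D.-Q.~Zhang; \emph{Effectivity of Iitaka fibrations and pluricanonical systems of polarized pairs}, Publ. Math. IH\'ES \textbf{123} (2016), 283--331.

\bibitem{CH} J.~A.~Chen and C.~D.~Hacon; \emph{On the geography of threefolds of general type}, J. Algebra \textbf{321} (2009), 2500--2507.

\bibitem{CJ1} M.~Chen and Z.~Jiang; \emph{A reduction of canonical stability index of 4 and 5 dimensional projective varieties with large volume}, Ann. Inst. Fourier \textbf{67} (2017), 2043--2082.

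\bibitem{CJ2} M.~Chen and Z.~Jiang; \emph{On projective varieties of general type with many global $k$-forms}, arXiv preprint (2022).

\bibitem{dFKX} T.~de Fernex, J.~Koll\'ar and C.~Xu; \emph{The dual complex of singularities}, Adv. Stud. Pure Math. \textbf{74} (2017), 103--129.

\bibitem{Del} P.~Deligne; \emph{Th\'eorie de Hodge III}, Publ. Math. IH\'ES \textbf{44} (1974), 5--77.

\bibitem{Fuj1} O.~Fujino; \emph{Fundamental theorems for semi log canonical pairs}, Algebr. Geom. \textbf{1} (2014), 194--228.

\bibitem{Fuj2} O.~Fujino; \emph{Foundations of the minimal model program}, MSJ Memoirs \textbf{35}, 2017.

\bibitem{FL} O.~Fujino and H.~Liu; \emph{Quasi-log canonical pairs are Du Bois}, J. Algebraic Geom. \textbf{31} (2022), 105--112.

\bibitem{HMX} C.~D.~Hacon, J.~M\textsuperscript{c}Kernan and C.~Xu; \emph{ACC for log canonical thresholds}, Ann. of Math. (2) \textbf{180} (2014), 523--571.

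\bibitem{HMX2} C.~D.~Hacon, J.~M\textsuperscript{c}Kernan and C.~Xu; \emph{Boundedness of moduli of varieties of general type}, J. Eur. Math. Soc. \textbf{20} (2018), 865--901.

\bibitem{Kol86} J.~Koll\'ar; \emph{Higher direct images of dualizing sheaves II}, Ann. of Math. (2) \textbf{124} (1986), 171--202.

\bibitem{Kol} J.~Koll\'ar; \emph{Singularities of the minimal model program}, with the collaboration of S.~Kov\'acs, Cambridge Tracts in Math. \textbf{200}, Cambridge Univ. Press, 2013.

\bibitem{KK} J.~Koll\'ar and S.~Kov\'acs; \emph{Log canonical singularities are Du Bois}, J. Amer. Math. Soc. \textbf{23} (2010), 791--813.

\bibitem{KM} J.~Koll\'ar and S.~Mori; \emph{Birational geometry of algebraic varieties}, Cambridge Tracts in Math. \textbf{134}, Cambridge Univ. Press, 1998.

\bibitem{Liu} W.~Liu; \emph{The minimal volume of log surfaces of general type with positive geometric genus}, arXiv preprint.

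\bibitem{LR} W.~Liu and S.~Rollenske; \emph{Geography of Gorenstein stable log surfaces}, Trans. Amer. Math. Soc. \textbf{368} (2016), 2563--2588.

\bibitem{Sza} E.~Szab\'o; \emph{Divisorial log terminal singularities}, J. Math. Sci. Univ. Tokyo \textbf{1} (1994), 631--639.

\end{thebibliography}
\end{document}
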